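\documentclass[reqno]{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\Nb{N_b}
\def\Pb{P_b}
\def\Kb{K_b}
\def\vac{\Omega}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\tphi{\widetilde\phi}
\def\hchi{\widehat\chi}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\bK{{\mathbf K}}
\def\bP{{\mathbf P}}
\def\bY{{\mathbf Y}}
\def\bZ{{\mathbf Z}}
\def\bPhi{{\boldsymbol\Phi}}
\def\1{{\bf 1}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

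\begin{document}

\title[Sharp error bounds for a tracer particle in a boson gas]
{Sharp error bounds for the mean field dynamics of a quantum tracer particle in a boson gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a quantum particle of mass $N$ in a mean field gas of, on average, $N$ bosons in $\R^3$, at fixed total momentum. Chen and Soffer approximated its dynamics in Fock space norm for $H^3$ condensates and $C^2$ pair potentials. We prove convergence for every $H^1$ condensate and all potentials in $L^2+L^\infty$, and we determine the error up to constants for each such condensate. It is $O(N^{-1/2})$ if and only if the condensate lies in $H^2$. For weak Schwartz potentials and Schwartz data, we also give matching upper and lower bounds for all large times. The approximation breaks down at times of order $N^{1/6}$, or of order $N^{1/4}$ if the third moments of the asymptotic boson momentum vanish.
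\end{abstract}

\maketitle

\section{Introduction of the model}

We study a tracer particle of mass $N\geq1$ which moves through a gas of scalar bosons in $\R^3$. Let $\cF=\bigoplus_{n\geq0}\cF_n$ be the symmetric Fock space over $L^2(\R^3)$, with vacuum $\vac$ and creation and annihilation operators $a_x^+$, $a_x$. We write $p:=i\nabla$ and
\[
\Nb:=d\Gamma(1),\qquad \Pb:=d\Gamma(p),\qquad \Kb:=d\Gamma(1+p^2),
\]
\[
\Phi(f):=a^+(f)+a(f),\qquad \cW[f]:=e^{a^+(f)-a(f)} .
\]
The total momentum of the tracer particle and the gas is conserved. On the fiber where it equals $Nk$, $k\in\R^3$, the dynamics is generated by (see \cite{CS})
\begin{equation}\label{eq-HN}
\begin{split}
\cH_N(k)&:=\frac1{2N}(Nk-\Pb)^2+d\Gamma\big(\tfrac12p^2+w\big)+\frac1N W_2,\\
W_2&:=\frac12\int dx\,dy\;v(x-y)\,a_x^+a_y^+a_ya_x .
\end{split}
\end{equation}
Here $w$ couples the bosons to the tracer particle, and $v$ is the pair potential, including its coupling constant. Our standing assumption is
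\begin{equation}\label{eq-ass}
v,w\in L^2(\R^3)+L^\infty(\R^3)\ \text{ are real valued, and $v$ is even.}
\end{equation}
This is the usual class for which $\cH_N(k)$ is self-adjoint on $H^2(\R^{3n})\cap\cF_n$. It contains Coulomb potentials of either sign and any strength.

The condensate obeys the mean field equation
\begin{equation}\label{eq-mf}
i\partial_t\phi_t=h_t\phi_t,\qquad h_t:=A_t+v*|\phi_t|^2,\qquad A_t:=\tfrac12p^2-u_t\cdot p+w,
\end{equation}
where $u_t:=k-(\phi_t,p\phi_t)$ is the velocity of the tracer particle. Fluctuations around the condensate are described by the quadratic Hamiltonian
\begin{equation}\label{eq-H2}
H_2(t):=d\Gamma(A_t)+B_t,\qquad B_t:=\tfrac12V_t^2+B^v[\phi_t],\qquad V_t:=\Phi(p\phi_t),
\end{equation}
where $V_t^2=\sum_{j=1}^3\Phi(p_j\phi_t)^2$ and
\begin{align*}
B^v[\phi]:={}&d\Gamma(v*|\phi|^2)+\int dx\,dy\;v(x-y)\,\phi(x)\overline{\phi(y)}\,a_x^+a_y\\
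&+\frac12\int dx\,dy\;v(x-y)\big(\phi(x)\phi(y)\,a_x^+a_y^++{\rm h.c.}\big).
\end{align*}
Let $\cV(t,s)$ be the unitary flow of $H_2$, let $\chi_t:=\cV(t,0)\vac$, and let
\[
S(t):=\frac N2\int_0^tds\,\Big(k^2-(\phi_s,p\phi_s)^2-\int dx\,(v*|\phi_s|^2)|\phi_s|^2\Big).
\]
For $\|\phi_0\|_2=1$, this paper is concerned with the size of the error
\begin{equation}\label{eq-delta}
\delta_N(t):=\sup_{0\leq s\leq t}\Big\|e^{-is\cH_N(k)}\cW[\sqrt N\phi_0]\vac-e^{-iS(s)}\cW[\sqrt N\phi_s]\chi_s\Big\|_\cF .
\end{equation}

Chen and Soffer \cite[Theorem 3.1]{CS} proved that it vanishes as $N\to\infty$ if $v\in C^2$, for as long as $\phi_t$ stays bounded in $H^3$.\footnote{The interaction in \eqref{eq-HN} is normal ordered, as it is in the computations of \cite{CS}. Our $S$ has the opposite sign to the one printed there. The sign is fixed by \eqref{eq-exp} and \eqref{eq-dW} below.} Their proof displays the bound $Ce^{Ct}N^{-1/4}$, and their estimates also yield $Ce^{Ct}N^{-1/2}$ when inserted in Duhamel's formula. Our results are the following.

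\subsection{The convergence rate on bounded time intervals}
For $\phi_0\in H^1$, we define, with $\la p\ra:=(1+p^2)^{1/2}$,
\begin{equation}\label{eq-omega}
\omega_N:=\big\|\min\{1,N^{-1/2}\la p\ra\}\,\la p\ra\phi_0\big\|_2 .
\end{equation}
By dominated convergence, $\omega_N\to0$. In Sections \ref{sec-upper} and \ref{sec-lower}, we prove under assumption \eqref{eq-ass} alone that, for every normalized $\phi_0\in H^1$ and every $t>0$,
\begin{equation}\label{eq-main1}
c(t)\,\omega_N\;\leq\;\delta_N(t)\;\leq\;Ce^{Ct}\,\omega_N ,\qquad c(t)>0 .
\end{equation}
The upper bound holds for all $N$, and the lower bound for all large $N$; see Theorems \ref{thm-upper} and \ref{thm-lower}.

Thus convergence holds on the whole energy space. Outside of it, $V_0$ is not defined. A dyadic decomposition of \eqref{eq-omega} gives the following consequences. The error is never $o(N^{-1/2})$, and it is $O(N^{-1/2})$ exactly when $\phi_0\in H^2$. For $1<\sigma<2$, it is $O(N^{-(\sigma-1)/2})$ exactly when $\phi_0$ lies in the Besov space $B^\sigma_{2,\infty}$. On $H^1$, convergence can be arbitrarily slow. We also show that the one-particle density matrix converges in trace norm at the rate $\omega_N^2$, which is $O(N^{-1})$ for $H^2$ data; see Proposition \ref{prop-kin}.

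We use the coherent state method of \cite{He,GV,RS}. For a gas without tracer particle, norm approximations were obtained in \cite{GMM,LNS,MPP}, among other works, and potentials in $L^2+L^\infty$ were treated in trace norm in \cite{CLL}. The additional difficulty in \eqref{eq-HN} is the recoil term $(Nk-\Pb)^2/2N$, which costs two derivatives.

The closest work after \cite{CS} is that of C\'ardenas \cite{Ca}. He allows several heavy particles in localized initial states, $H^1$ condensates, Coulomb pair interactions and $w\in C_b^3$. He obtains the rate $N^{-1/4}$ for the density matrix and for the mean positions and velocities, but no approximation in norm. A heavy particle in an ideal gas was studied in \cite{DFPP}, and different scaling regimes in \cite{LP,LPS}.

\subsection{The time scale of the approximation}
Without the tracer particle, Nam, Rademacher and Soffer \cite{NRS} proved that the norm approximation for a dispersing condensate holds uniformly in time, with error $O(N^{-1/2})$. See \cite{BBM} for a linear bound on the torus. In Section \ref{sec-long}, we show that the tracer particle destroys this uniformity. For weak Schwartz potentials and every normalized Schwartz function $\phi_0$, Theorem \ref{thm-long} states that
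\begin{equation}\label{eq-main2}
c\,\min\Big\{1,\frac{t^\gamma}{\sqrt N}\Big\}\;\leq\;\delta_N(t)\;\leq\;C\,\min\Big\{1,\frac{t^\gamma}{\sqrt N}\Big\}
\end{equation}
for all $t\geq1$ and $N\geq N_0$. Here $\gamma=2$ if all third moments $(\phi_t,p_jp_lp_n\phi_t)$ tend to zero as $t\to\infty$, and $\gamma=3$ otherwise. Hence the approximation holds up to times $t_N$ if and only if $t_N=o(N^{1/4})$ in the first case, and $t_N=o(N^{1/6})$ in the second. The bound in \cite{CS} reaches times of order $\log N$. The scale $N^{1/6}$ has an analogue in quantum optics, for a single mode with Kerr nonlinearity \cite{KY}.

For strong potentials, we do not determine the optimal time dependence in \eqref{eq-main1}.

\subsection{The mean field equation}
In Section \ref{sec-mf}, we prove that \eqref{eq-mf} is globally well-posed in $H^1$ under assumption \eqref{eq-ass}. The earlier results in $H^1$ require small differentiable potentials \cite{CS} or $w\in C_b^3$ \cite{Ca}. A related system with Coulomb coupling was solved in $H^2$ in \cite{CL}.

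\medskip
Throughout, $t\geq0$ and $\eps:=N^{-1/2}$. Inner products are antilinear in the first entry. We write $\xi^{(n)}$ for the component of $\xi$ in $\cF_n$, and we set $\cF_{\leq n}:=\bigoplus_{j\leq n}\cF_j$ and $v_x:=v(x-\cdot)$. Constants never depend on $N$.

\section{The mean field equation in the energy space}\label{sec-mf}

Let $q$ be a translate of $v$ or $w$. The inequalities of H\"older, Young, Sobolev and Agmon give
\begin{gather}
\|qf\|_2\leq C(\|f\|_2+\|f\|_\infty)\leq C\|f\|_{H^1}^{1/2}\|f\|_{H^2}^{1/2},\label{eq-pot1}\\
\|qfg\|_1\leq C\|f\|_{H^{3/4}}\|g\|_{H^{3/4}},\label{eq-pot2}\\
\|(v*(f_1f_2))f_3\|_2\leq C\|f_i\|_2\prod_{j\neq i}\|f_j\|_{H^1},\qquad i=1,2,3.\label{eq-tri}
\end{gather}
Set $F(f):=(v*|f|^2)f$. By \eqref{eq-tri}, on bounded subsets of $H^1$ the map $F$ is Lipschitz for the $L^2$ norm and for the $H^1$ norm, and $\|F(f)\|_{H^2}\leq C\|f\|_{H^2}$.

We begin with the linear problem for a prescribed velocity $u$. Let $U_0(t,s)$ be the flow of $\frac12p^2-u_t\cdot p$. It is the free Schr\"odinger flow composed with a translation.

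\begin{lemma}\label{lm-U}
Let $I$ be an interval of length at most $1$, and let $\|u\|_{L^\infty(I)}+\|\dot u\|_{L^2(I)}\leq R$. Then $A_t$ generates a unitary flow $U(t,s)$ which is strongly continuous and bounded by $C$ on $H^\sigma$ for $0\leq\sigma\leq2$. Moreover,
\begin{gather}
\|U(\cdot,s)f\|_{L^{8/3}(I;L^\infty)}\leq C\|f\|_{H^1},\label{eq-Linf}\\
\|(U(t,s)-U_0(t,s))f\|_{H^\sigma}\leq C|t-s|^{1/8}\|f\|_{H^\sigma},\qquad\sigma=0,1.\label{eq-UU0}
\end{gather}
The constants depend only on $R$ and $w$.
\end{lemma}

\begin{proof}
We use Kato's theorem \cite[Chapter 5]{Pa}: a self-adjoint family with a fixed domain, on which it is strongly $C^1$, generates a unitary flow that preserves the domain and has $C^1$ orbits on it. For $u\in C^1$ and $f\in H^2$, this gives
\begin{equation}\label{eq-AU}
A_tU(t,s)f=U(t,s)A_sf+\int_s^tdr\;U(t,r)\dot A_rU(r,s)f,\qquad \dot A_r=-\dot u_r\cdot p .
\end{equation}
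By \eqref{eq-pot1}, the graph norm of $A_t$ is equivalent to the $H^2$ norm. The bounds on $H^\sigma$ follow from Gronwall's inequality and interpolation. The flows of two velocities $u,u'$ differ by at most $C\|u-u'\|_{L^1}$ as maps $H^1\to L^2$. So we can pass to general $u$ by approximation. The identity \eqref{eq-AU} persists, and it implies strong continuity.

The flow $U_0$ satisfies the Strichartz estimates \cite[Theorem 2.3.3]{Cz}: a solution is bounded in $L^\infty_tL^2_x\cap L^{8/3}_tL^4_x$ by its data in $L^2$ and its source in $L^1_tL^2_x+L^{8/5}_tL^{4/3}_x$. Write $w=w_1+w_2$ with $w_1\in L^2$ and $w_2\in L^\infty$. On an interval of length $\tau$,
\[
\|w_1g\|_{L^{8/5}_tL^{4/3}_x}\leq \tau^{1/4}\|w_1\|_2\|g\|_{L^{8/3}_tL^4_x},\qquad
\|w_2g\|_{L^1_tL^2_x}\leq\tau\|w_2\|_\infty\|g\|_{L^\infty_tL^2_x}.
\]
Duhamel's formula on short intervals now gives $\|U(\cdot,s)f\|_{L^{8/3}_tL^4_x}\leq C\|f\|_2$ and $\|U(t,s)-U_0(t,s)\|_{L^2\to L^2}\leq C|t-s|^{1/4}$. Interpolation with the bound on $H^2$ proves \eqref{eq-UU0}.

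For $\mu\geq R+1$, the kernel of $(\frac12p^2-u_t\cdot p+\mu^2)^{-1}$ is bounded by $Ce^{-\mu|x|}/|x|$. Hence, for $g\in H^2$,
\[
\|g\|_\infty\leq C\mu^{-5/4}\|(A_t+\mu^2)g\|_4+C\mu^{-1/2}\|g\|_\infty .
\]
The last term can be absorbed for $\mu\geq\mu_0(R,w)$. With \eqref{eq-AU}, we obtain
\[
\|U(\cdot,s)f\|_{L^{8/3}_tL^\infty_x}\leq C\mu^{-5/4}\big(\|f\|_{H^2}+\mu^2\|f\|_2\big).
\]
For a dyadic piece $f_j$ of frequency $2^j$, the choice $\mu=2^j\mu_0$ gives the bound $C2^{3j/4}\|f_j\|_2$. Summation over $j\geq0$ yields \eqref{eq-Linf}.
\end{proof}

The energy associated with \eqref{eq-mf} is
\[
\cE_k[\phi]:=\tfrac12\big(k-(\phi,p\phi)\big)^2+\big(\phi,(\tfrac12p^2+w)\phi\big)+\tfrac12(\phi,F(\phi)).
\]

\begin{theorem}\label{thm-gwp}
(Global well-posedness) For $\phi_0\in H^1$, equation \eqref{eq-mf} has a unique solution $\phi\in C([0,\infty);H^1)$. It conserves $\|\phi\|_2$ and $\cE_k$. With $\beta(t):=1+\|\phi_t\|_\infty$,
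\begin{equation}\label{eq-beta}
\|\phi_t\|_{H^1}\leq C,\qquad \int_t^{t+1}ds\,\beta(s)^2\leq C,\qquad|\dot u_t|\leq C\beta(t).
\end{equation}
The solution $\tphi$ with data $\tphi_0\in H^2$ belongs to $C_tH^2\cap C^1_tL^2$. With $d:=\phi-\tphi$,
\begin{gather}
\|\tphi_t\|_{H^2}+\|\partial_t\tphi_t\|_2\leq Ce^{Ct}\|\tphi_0\|_{H^2},\label{eq-tame}\\
\|d_t\|_2\leq e^{Ct}\|d_0\|_2,\qquad\|d_t\|_{H^1}\leq Ce^{Ct}\big(\|d_0\|_{H^1}+\|d_0\|_2\|\tphi_0\|_{H^2}\big).\label{eq-stab}
\end{gather}
The constants depend only on $k,v,w$ and a bound for the $H^1$ norms of the data.
\end{theorem}

\begin{proof}
Consider the set of $\phi\in C([0,\tau];L^2)$, $\tau\leq1$, with initial value $\phi_0$ and $\sup_t\|\phi_t\|_{H^1}\leq R_1$, for which $u=k-(\phi,p\phi)$ satisfies $\|\dot u\|_{L^2}\leq1$. On this set, $|u_t-u'_t|\leq2R_1\|\phi_t-\phi'_t\|_2$, so it is complete in the metric of $C_tL^2$. Lemma \ref{lm-U} applies with constants independent of $R_1$. We define $\eta=\cM[\phi]$ by
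\[
\eta_t:=U(t,0)\phi_0-i\int_0^tds\;U(t,s)F(\phi_s).
\]
Its norm in $C_tH^1\cap L^{8/3}_tL^\infty_x$ is at most $C(\|\phi_0\|_{H^1}+\tau R_1^3)$. Furthermore,
\[
\partial_t(\eta_t,p\eta_t)=2\Im\big(p\eta_t,w\eta_t+F(\phi_t)\big).
\]
This is clear for data and source in $H^2$, and it follows in general by density and \eqref{eq-Linf}. The right side is bounded by $C(R_1)(1+\|\eta_t\|_\infty)$, so its $L^2_t$ norm is at most $C(R_1)\tau^{1/8}$. Hence $\cM$ preserves the set for suitable $R_1,\tau$ depending only on $\|\phi_0\|_{H^1}$. Since
\begin{equation}\label{eq-diff}
(i\partial_t-A_t)(\eta-\eta')=-(u-u')\cdot p\eta'+F(\phi)-F(\phi'),
\end{equation}
it is a contraction for small $\tau$.

If $\phi_0\in H^2$, then $\cM$ also preserves a closed subset $\{\sup_t\|\phi_t\|_{H^2}\leq C\|\phi_0\|_{H^2}\}$. Here $\tau$ still depends only on $\|\phi_0\|_{H^1}$, because the bound for $F$ in $H^2$ is linear in the $H^2$ norm. This proves \eqref{eq-tame} on $[0,\tau]$.

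For two solutions, \eqref{eq-diff} holds with $\eta=\phi$ and $\eta'=\phi'$. Estimating it in $L^2$ gives uniqueness and the first bound in \eqref{eq-stab}. Estimating it in $H^1$ gives the second. The conservation laws follow by differentiation for $H^2$ data. They extend to $H^1$ data by \eqref{eq-stab} with $\tphi_0=\1(|p|\leq L)\phi_0$ and $L\to\infty$. By \eqref{eq-pot2}, they control $\|\phi_t\|_{H^1}$. We can therefore iterate with a fixed step $\tau$, which proves all claims.
\end{proof}

\section{Coherent states and convergence in Fock space}\label{sec-upper}

We now prove the upper bound in \eqref{eq-main1}. The estimates on quadratic flows which it requires are postponed to Section \ref{sec-quad}.

For $\sigma=0,1,2$, let $\cD_\sigma$ be the space of $\xi$ with $(\Nb+1)^j(\Kb+1)^{\sigma/2}\xi\in\cF$ for all $j$. It is preserved by $\cW[f]$ for $f\in H^\sigma$. It is also preserved by $e^{-it\cH_N(k)}$, because on $\cF_n$ the graph norms of $\cH_N(k)$ and $\Kb$ are equivalent with constants polynomial in $n$.

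Let $\cW_t:=\cW[\sqrt N\phi_t]$. From $\cW_t^*a_x\cW_t=a_x+\sqrt N\phi_t(x)$ we get
\begin{equation}\label{eq-WP}
\cW_t^*(Nk-\Pb)\cW_t=Nu_t-\sqrt N(V_t+\eps\Pb)
\end{equation}
and, as forms on $\cD_1$,
\begin{equation}\label{eq-exp}
\cW_t^*\cH_N(k)\cW_t=N\cE_k[\phi_t]+\sqrt N\,\Phi(h_t\phi_t)+\cG(t).
\end{equation}
Here $\cG:=H_2+\eps H_3+\eps^2H_4$, with
\begin{equation}\label{eq-H34}
\begin{split}
H_3(t)&:=V_t\cdot\Pb+\tfrac12\big(a^+(p^2\phi_t)-a(p^2\phi_t)\big)+\int dx\;a_x^+\Phi(v_x\phi_t)a_x,\\
H_4&:=\tfrac12\Pb^2+W_2 .
\end{split}
\end{equation}
The first two terms of $H_3$ add up to $\frac12(V_t\cdot\Pb+\Pb\cdot V_t)$. We define
\[
\Psi_t:=e^{-it\cH_N(k)}\cW_0\vac,\qquad\psi_t:=e^{iS(t)}\cW_t^*\Psi_t,
\]
so that $\delta_N(t)=\sup_{s\leq t}\|\psi_s-\chi_s\|$. If $\phi_0\in H^2$, then
\begin{equation}\label{eq-dW}
\cW_t^*\,i\partial_t\cW_t=\sqrt N\,\Phi(h_t\phi_t)+N(\phi_t,h_t\phi_t).
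\end{equation}
Since $\dot S=N\cE_k[\phi_t]-N(\phi_t,h_t\phi_t)$, we then have $\psi_t\in\cD_2$ and $i\partial_t\psi_t=\cG(t)\psi_t$.

For $B=c+d\Gamma(J)+\int dx\,dy\,(L(x,y)a_x^+a_y^++{\rm h.c.})$, with $c$ real, $J$ self-adjoint and $L$ symmetric, we set $[B]:=|c|+\|J\|+\|L\|_2$. Then
\begin{equation}\label{eq-B}
\|(\Nb+1)^jB\xi\|\leq C_j[B]\,\|(\Nb+1)^{j+1}\xi\|.
\end{equation}
We have $[\Phi(f)^2-\Phi(g)^2]\leq C\|f-g\|_2(\|f\|_2+\|g\|_2)$. Moreover, $B^v[\phi]=B^v[\phi,\phi]$ for a symmetric real-bilinear map, and \eqref{eq-ass} implies
\begin{equation}\label{eq-Bv}
\big[B^v[f,g]\big]\leq C\min\big\{\|f\|_{H^{3/4}}\|g\|_{H^{3/4}},\ (\|f\|_2+\|f\|_\infty)\|g\|_2\big\}.
\end{equation}
In particular, $[B_t]\leq C$. By Lemma \ref{lm-V}, the flow $\cV$ exists, $\chi_t$ has only even components, and its moments of $\Nb$ grow at most exponentially.

\begin{theorem}\label{thm-upper}
Assume \eqref{eq-ass}, and let $k\in\R^3$ and $\phi_0\in H^1$ with $\|\phi_0\|_2=1$. Then
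\[
\delta_N(t)\leq Ce^{Ct}\omega_N
\]
for all $N\geq1$ and $t\geq0$, where $C$ depends only on $k,v,w$ and $\|\phi_0\|_{H^1}$.
\end{theorem}

\begin{proof}
We write $X\lesssim Y$ for $X\leq Ce^{Ct}Y$. Let $\omega:=\omega_N$ and $\Lambda:=\omega/\eps$, so that $\omega\leq C$ and $\Lambda\geq1$.

\emph{Step 1: Regularization.} We truncate the data in the manner of Bona and Smith \cite{BS}, at frequency $\sqrt N$. Let
\[
\Pi_M:=\1(|p|\leq M/\eps),\qquad\tphi_0:=\Pi_1\phi_0 .
\]
A tilde marks the objects built from the solution $\tphi$ of \eqref{eq-mf}, and $d:=\phi-\tphi$. We make a second truncation inside the recoil term, setting $g_t:=\Pi_1p\tphi_t$. Since $\|\tphi_0\|_{H^2}\leq2\Lambda$, $\|d_0\|_{H^1}\leq\omega$ and $\|d_0\|_2\leq\eps\omega$, Theorem \ref{thm-gwp} gives
\begin{equation}\label{eq-reg}
\begin{gathered}
\|\tphi_t\|_{H^2}+\|\partial_t\tphi_t\|_2+\|g_t\|_{H^1}+\eps\|\dot g_t\|_2\lesssim\Lambda,\\
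\|d_t\|_2+|u_t-\widetilde u_t|\lesssim\eps\omega,\qquad\|d_t\|_{H^1}+\|g_t-p\tphi_t\|_2\lesssim\omega .
\end{gathered}
\end{equation}
Let $\hchi_t$ be the evolution of $\vac$ under
\begin{equation}\label{eq-Hhat}
\widehat H_2(t):=d\Gamma(\widetilde A_t)+\widehat B_t,\qquad\widehat B_t:=\tfrac12\Phi(g_t)^2+B^v[\tphi_t].
\end{equation}
We show in Lemma \ref{lm-hat} that, for every $j$,
\begin{equation}\label{eq-hat}
\begin{gathered}
\|(\Nb+1)^j(\hchi_t-\vac)\|\lesssim t,\qquad\|(\Nb+1)^j\Kb^{1/2}\hchi_t\|\lesssim t^{1/4}\Lambda,\\
\|(\Nb+1)^j\Kb\hchi_t\|\lesssim\Lambda/\eps .
\end{gathered}
\end{equation}

\emph{Step 2: The regularized data.} We have $[\widetilde B_t-\widehat B_t]\lesssim\omega$. Also, $\Pb^2\leq\Nb\Kb$, and these operators commute. By \eqref{eq-pot1}, $\sup_x\|v_x\tphi_t\|_2\leq C\widetilde\beta(t)$ and $\|W_2\xi\|\leq C\|\Nb^2\Kb\xi\|$. Hence \eqref{eq-hat} yields
\[
\|(\widetilde H_2-\widehat H_2)\hchi_t\|\lesssim\omega,\qquad\|\widetilde H_3\hchi_t\|\lesssim\Lambda+\widetilde\beta(t),\qquad\|H_4\hchi_t\|\lesssim\Lambda/\eps .
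\]
As $\widetilde\cG$ is symmetric,
\[
\|\widetilde\psi_t-\hchi_t\|\leq\int_0^tds\,\|(\widetilde\cG-\widehat H_2)\hchi_s\|\lesssim\omega .
\]

\emph{Step 3: Return to the original data.} We use $\|(\cW[f]-1)\xi\|\leq2\|f\|_2\|(\Nb+1)^{1/2}\xi\|$ and the Weyl relation
\[
e^{i\widetilde S-iS}\,\widetilde\cW_t^*\cW_t=e^{i\theta_t}\cW[\sqrt Nd_t],\qquad\theta_t:=N\Im(\tphi_t,\phi_t)-S(t)+\widetilde S(t).
\]
Since $\theta_0=0$, unitarity gives $\|\Psi_t-\widetilde\Psi_t\|\leq2\omega$.

To estimate $\theta_t$, let $D:=h_t-\widetilde h_t=-(u_t-\widetilde u_t)\cdot p+v*(|\phi_t|^2-|\tphi_t|^2)$. Then
\[
\partial_t\Im(\tphi,\phi)=-\Re(\tphi,D\phi),\qquad\partial_t(\widetilde S-S)=\tfrac N2\big((\phi,D\phi)+(\tphi,D\tphi)\big).
\]
Therefore $\dot\theta=\frac N2(d,Dd)$. By \eqref{eq-tri} and \eqref{eq-reg}, $|\dot\theta|\leq CN\|d\|_2^2\|d\|_{H^1}\lesssim\omega^3$.

Finally,
\begin{equation}\label{eq-zeta}
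\chi_t-\hchi_t=-i\int_0^tds\;\cV(t,s)\big(B_s-\widehat B_s-(u_s-\widetilde u_s)\cdot\Pb\big)\hchi_s ,
\end{equation}
where $[B_s-\widehat B_s]\lesssim\omega$ and $|u_s-\widetilde u_s|\,\|\Pb\hchi_s\|\lesssim\omega^2$. Thus
\begin{equation}\label{eq-zeta2}
\|\chi_t-\hchi_t\|\lesssim t\omega .
\end{equation}
Altogether,
\begin{align*}
\|\psi_t-\chi_t\|\leq{}&\|\Psi_t-\widetilde\Psi_t\|+\|\widetilde\psi_t-\hchi_t\|+\|\hchi_t-\chi_t\|\\
&+\|(e^{i\theta_t}\cW[\sqrt Nd_t]-1)\chi_t\|\ \lesssim\ \omega .\qedhere
\end{align*}
\end{proof}

The conservation laws turn this into a bound on the kinetic energy of the true fluctuations, which we need in the next section. Let $\varrho_{N,t}$ be the operator with kernel $N^{-1}\la\Psi_t,a_y^+a_x\Psi_t\ra$.

\begin{proposition}\label{prop-kin}
Under the assumptions of Theorem \ref{thm-upper},
\begin{equation}\label{eq-kin}
\|\Kb^{1/2}\psi_t\|\leq Ce^{Ct}\sqrt N\,\omega_N,
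\end{equation}
and
\[
{\rm Tr}\,\big|\varrho_{N,t}-|\phi_t\ra\la\phi_t|\big|+\big\|(k-N^{-1}\Pb-u_t)\Psi_t\big\|^2\leq Ce^{Ct}\omega_N^2 .
\]
\end{proposition}

\begin{proof}
Write $\la\,\cdot\,\ra$ for the expectation in $\psi_t$, and let $W_2'$ be $W_2$ with $|v|$ in place of $v$. By Cauchy--Schwarz,
\[
\pm\eps\int dx\;a_x^+\Phi(v_x\phi_t)a_x\leq C\Nb+2\eps^2W_2' .
\]
By \eqref{eq-pot2}, $W_2'\leq C\Nb^{5/4}\Kb^{3/4}$ and $d\Gamma(A_t)\geq\frac14\Kb-C\Nb$. Hence
\begin{equation}\label{eq-Glow}
\cG\geq\tfrac18\Kb+\tfrac12(V_t+\eps\Pb)^2-C\big(1+\Nb+N^{-4}\Nb^5\big).
\end{equation}

The particle number in $\Psi_t$ is Poisson distributed with mean $N$. So the $L^2$ norm of $a_{x_1}\cdots a_{x_j}\Psi_t$ is $N^{j/2}$, and that of $\prod_{i=1}^j(a_{x_i}-\sqrt N\phi_t(x_i))\Psi_t$ is at most $(4N)^{j/2}$. Thus the $j$-th factorial moment of $\Nb$ in $\psi_t$ is at most $(4N)^j$, and $\la2^{\Nb}\ra\leq e^{4N}$. Distinguishing $n\leq20N$ from $n>20N$, we find $N^{-4}n^5\leq Cn+C2^{n-10N}$. It follows that $\la N^{-4}\Nb^5\ra\leq C\la\Nb\ra+C$.

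By \eqref{eq-exp}, conservation of energy and particle number means that
\[
\la\cG\ra=\tfrac12\|p\phi_0\|_2^2-\sqrt N\la\Phi(h_t\phi_t)\ra,\qquad\la\Nb\ra=-\sqrt N\la\Phi(\phi_t)\ra .
\]
Inserting this in \eqref{eq-Glow} gives, with a constant $C_1$,
\begin{equation}\label{eq-kin2}
\la\Kb\ra+\la(V_t+\eps\Pb)^2\ra\leq C+C\sqrt N\,\big|\la a((h_t+C_1)\phi_t)\ra\big| .
\end{equation}
Since $\chi_t$ is even, $\la\chi_t,a(f)\chi_t\ra=0$. Theorem \ref{thm-upper} therefore gives
\begin{equation}\label{eq-af}
\begin{split}
|\la a(f)\ra|&=\big|\la\psi_t-\chi_t,a(f)\psi_t\ra+\la a^+(f)\chi_t,\psi_t-\chi_t\ra\big|\\
&\lesssim\omega\big(\|f\|_{H^{-1}}\la\Kb\ra^{1/2}+\|f\|_2\big).
\end{split}
\end{equation}
We apply this to $f=(h_t+C_1)\tphi_t$, for which $\|f\|_{H^{-1}}\leq C$ and $\|f\|_2\lesssim\Lambda$. For $f=(h_t+C_1)d_t$, we use $|\la a(f)\ra|\leq\|f\|_{H^{-1}}\la\Kb\ra^{1/2}\lesssim\omega\la\Kb\ra^{1/2}$. So the right side of \eqref{eq-kin2} is $\lesssim\Lambda\la\Kb\ra^{1/2}+\Lambda^2$, and the left side is $\lesssim\Lambda^2$. This proves \eqref{eq-kin} and, by \eqref{eq-WP}, the bound on the velocity.

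The trace norm is at most $2\eps\sup_{\|f\|_2=1}|\la a(f)\ra|+\eps^2\la\Nb\ra$. By \eqref{eq-af}, this is $\lesssim\omega^2$.
\end{proof}

\section{Optimality of the convergence rate}\label{sec-lower}

The two frequency ranges in \eqref{eq-omega} enter the error in different ways. Frequencies below $\sqrt N$ produce a one-particle component of $\psi_t$, which $\chi_t$ does not have. Frequencies far above $\sqrt N$ appear in the two-particle component of $\chi_t$, while \eqref{eq-kin} suppresses them in $\psi_t$.

\begin{theorem}\label{thm-lower}
Assume \eqref{eq-ass}, and let $k\in\R^3$ and $\phi_0\in H^1$ with $\|\phi_0\|_2=1$. Then, for every $T>0$,
\[
\liminf_{N\to\infty}\frac{\delta_N(T)}{\omega_N}>0 .
\]
\end{theorem}

\begin{proof}
We keep the notation of Section \ref{sec-upper}, and set $\delta:=\delta_N(T)$. Suppose that $\delta/\omega\to0$ along a sequence $N\to\infty$. Let $0\leq s\leq t\leq\min\{1,T\}$, $t>0$, and $M\geq1$. We write $o_N(1)$ for terms that vanish along the sequence at fixed $t,M$. We write $o_t(1)$ for terms that vanish as $t\to0$, uniformly in $N,M$. Only the constants denoted by $C_M$ depend on $M$. We will use the decomposition
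\begin{equation}\label{eq-Fsplit}
F(\phi_s)=F_1+F_2,\qquad\|F_1\|_{H^2}\leq C\Lambda,\qquad\|F_2\|_{H^1}\leq C\omega,
\end{equation}
where $F_1:=F(\tphi_s)$.

\emph{Step 1: Low frequencies.} The one-particle component of $i\partial_s\psi=\cG\psi$ reads
\begin{equation}\label{eq-one}
(i\partial_s-A_s)\psi^{(1)}=\tfrac\eps2\,\psi^{(0)}p^2\phi_s+R_s,
\end{equation}
where
\begin{align*}
R_s:={}&(B_s\psi)^{(1)}+\tfrac{\eps^2}2p^2\psi^{(1)}+\eps\,p\cdot a(p\phi_s)\psi^{(2)}+\tfrac\eps2a(p^2\phi_s)\psi^{(2)}+\eps R'_s
\end{align*}
and $R_s'(x):=(a(v_x\phi_s)\psi^{(2)})(x)$. For $\phi_0\in H^1$, equation \eqref{eq-one} holds in $H^{-1}$. To see this, fix $N$, replace $\phi_0$ by $\1(|p|\leq L)\phi_0$, and let $L\to\infty$. Then $\phi$ converges in $C_tH^1$ by \eqref{eq-stab}, and $\psi$ converges in $\cF$ while remaining bounded in $\cD_1$.

For large $N$, let $f$ be the unit vector in the direction of $\Pi_Mp^2\phi_0$, and set
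\[
f_s:=U(s,0)f,\qquad\ell(s):=\tfrac\eps2(f_s,p^2\phi_s).
\]
Then $\|f_s\|_{H^\sigma}\leq C(M/\eps)^\sigma$ for $0\leq\sigma\leq2$. Splitting $\phi=\tphi+d$ shows that $|\ell(s)|\leq C_M\omega$. Equation \eqref{eq-one} gives
\begin{equation}\label{eq-one2}
i(f_t,\psi_t^{(1)})=\int_0^tds\,\big(\psi_s^{(0)}\ell(s)+(f_s,R_s)\big).
\end{equation}

The odd part of $\psi_s$ has norm at most $\delta$. This bounds the left side of \eqref{eq-one2} by $\delta$, and the contribution of the first two terms of $R_s$ to $(f_s,R_s)$ by $C_M\delta$. By \eqref{eq-hat} and \eqref{eq-zeta2},
\[
\|\psi_s-\hchi_s\|\leq\delta+Ct\omega,\qquad\|\psi_s-\vac\|\leq\delta+Ct .
\]
With \eqref{eq-hat} and \eqref{eq-kin}, the remaining terms satisfy
\begin{align*}
\eps|(f_s,p\cdot a(p\phi_s)\psi^{(2)})|&\leq C\eps\|\Kb^{1/2}\hchi_s\|+CM\|\psi_s-\hchi_s\|\leq C_M(t^{1/4}\omega+\delta),\\
\eps\|a(p^2\phi_s)\psi^{(2)}\|&\leq C\eps\|\tphi_s\|_{H^2}\|\psi^{(2)}\|+C\eps\|d_s\|_{H^1}\|\Kb^{1/2}\psi_s\|\\
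&\leq C\omega(t+\delta+\omega),\\
\eps\|R'_s\|_2&\leq C\omega\beta(s)(t+\delta).
\end{align*}
Since $\int_0^t\beta\leq Ct^{1/2}$, we arrive at
\begin{equation}\label{eq-ell}
\Big|\int_0^tds\;\ell(s)\Big|\leq C_M\,t\,\omega\big(o_t(1)+o_N(1)\big).
\end{equation}

Next, we claim that $|\ell(s)-\ell(0)|\leq C_M\omega(o_t(1)+o_N(1))$. If $\phi_0\in H^2$, this follows from $\eps\leq\omega$ and the continuity of $s\mapsto U(0,s)p^2\phi_s$ in $L^2$. If $\phi_0\notin H^2$, then $\Lambda\to\infty$. Applying \eqref{eq-pot1} to $\tphi$ and \eqref{eq-pot2} to $d$, we find
\[
|\ell(s)-\eps(A_sf_s,\phi_s)|\leq C\eps\Lambda^{1/2}+C\eps(M/\eps)^{3/4}\omega=\omega\,o_N(1).
\]
By \eqref{eq-AU} and \eqref{eq-Fsplit},
\[
\eps|\partial_s(A_sf_s,\phi_s)|\leq\eps|\dot u_s|\,\|p\phi_s\|_2+\eps|(A_sf_s,F(\phi_s))|\leq C_M\,\omega\,\beta(s).
\]
This proves the claim.

Together with \eqref{eq-ell}, the claim shows that $\limsup\ell(0)/\omega\leq C_Mo_t(1)$. Since $\ell(0)=\frac\eps2\|\Pi_Mp^2\phi_0\|_2$ does not depend on $t$, we conclude that
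\begin{equation}\label{eq-low}
\eps\|\Pi_Mp^2\phi_0\|_2/\omega\to0\qquad\text{for every fixed }M .
\end{equation}
As $\|\Pi_Mp^2\phi_0\|_2$ stays away from zero, also $\eps/\omega\to0$.

\emph{Step 2: High frequencies.} Let $\Pi_M^\perp:=1-\Pi_M$ and $\zeta:=(\chi_t-\hchi_t)^{(2)}$. By \eqref{eq-hat} and \eqref{eq-kin},
\begin{equation}\label{eq-high1}
\|(\Pi_M^\perp\otimes1)\zeta\|\leq\delta+\frac\eps M\big(\|\Kb^{1/2}\psi_t\|+\|\Kb^{1/2}\hchi_t\|\big)\leq\delta+\frac{C\omega}M .
\end{equation}
We now compute $\zeta$ from \eqref{eq-zeta}. The term with $\Pb$ contributes $O(t\omega^2)$. The term $B^v[\phi]-B^v[\tphi]$ contributes $O(t\eps^{1/4}\omega)$, by \eqref{eq-Bv} and $\|d_s\|_{H^{3/4}}\leq C\eps^{1/4}\omega$. In the remaining term, we replace $\hchi_s$ by $\vac$ and then $\cV(t,s)$ by $\Gamma(U(t,s))$, at a cost of $O(t^2\omega)$. With $U=U(t,s)$, this gives
\[
\zeta=-\frac i{\sqrt2}\sum_{j=1}^3\int_0^tds\,\Big((Up_j\phi_s)^{\otimes2}-(Ug_{s,j})^{\otimes2}\Big)+t\omega\big(o_t(1)+o_N(1)\big).
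\]
Here $\|\Pi_M^\perp Ug_{s,j}\|_2\leq C\omega/M$, by \eqref{eq-reg}.

By Duhamel's formula and \eqref{eq-Fsplit}, $\phi_s=U(s,0)d_0+\eta_1+\eta_2$, with $\|\eta_1\|_{H^2}\leq C\Lambda$ and $\|\eta_2\|_{H^1}\leq Ct\omega$. Since $\Pi_M^\perp d_0=\Pi_M^\perp\phi_0$, the bound \eqref{eq-UU0} implies
\[
\big\|\Pi_M^\perp Up_j\phi_s-U_0(t,0)\Pi_M^\perp p_j\phi_0\big\|_2\leq C\omega\,(t^{1/8}+M^{-1}).
\]
In the second tensor factor, we use $Up_j\phi_s=p_j\phi_0+o_t(1)$. Therefore
\begin{multline*}
\Big\|(\Pi_M^\perp\otimes1)\zeta+\frac{it}{\sqrt2}\sum_{j=1}^3\big(U_0(t,0)\Pi_M^\perp p_j\phi_0\big)\otimes p_j\phi_0\Big\|\\
\leq Ct\omega\big(M^{-1}+o_t(1)+o_N(1)\big).
\end{multline*}
The three functions $p_j\phi_0$ are linearly independent, so the sum has norm at least $c\|\Pi_M^\perp p\phi_0\|_2$, with $c=c(\phi_0)>0$. Comparison with \eqref{eq-high1} yields
\begin{equation}\label{eq-high}
\limsup\frac{\|\Pi_M^\perp p\phi_0\|_2}{\omega}\leq\frac C{tM}+o_t(1).
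\end{equation}

\emph{Step 3: Conclusion.} By \eqref{eq-omega},
\[
\omega\leq\eps+\eps\|\Pi_Mp^2\phi_0\|_2+2\|\Pi_M^\perp p\phi_0\|_2 .
\]
Hence \eqref{eq-low} and \eqref{eq-high} give $1\leq C/(tM)+o_t(1)$. This is false if we first take $t$ small and then $M$ large.
\end{proof}

\section{Dispersive solutions and large times}\label{sec-long}

\begin{theorem}\label{thm-long}
There is an absolute constant $\kappa>0$ with the following property. Let $k\in\R^3$, and let $v,w,\phi_0$ be Schwartz functions satisfying \eqref{eq-ass}, $\|\phi_0\|_2=1$, and
\[
\|v\|_{L^1\cap L^\infty}+\|w\|_{L^1\cap L^\infty}\leq\kappa .
\]
Then the tensor $m_{jln}(t):=(\phi_t,p_jp_lp_n\phi_t)$ has a limit $m$ as $t\to\infty$. Set $\gamma:=3$ if $m\neq0$, and $\gamma:=2$ if $m=0$. There are constants $c,C,N_0>0$, depending on $k,v,w,\phi_0$, such that
\[
c\,\min\{1,N^{-1/2}t^\gamma\}\leq\delta_N(t)\leq C\,\min\{1,N^{-1/2}t^\gamma\}
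\]
for all $t\geq1$ and $N\geq N_0$.
\end{theorem}

We first collect the dispersive bounds. They follow from a standard perturbation argument; see \cite{RSg} for much finer results on small time-dependent potentials. Let $Q_t:=w+v*|\phi_t|^2$, let $\cU(t,s)$ be the flow of $h_t$, and set $X:=L^1\cap L^2$ and $X':=L^2+L^\infty$.

\begin{lemma}\label{lm-disp}
Under the assumptions of Theorem \ref{thm-long}, $\cU(t,s)$ is bounded on each $H^j$, uniformly in $t,s$. For $f_s\in X$ and $\xi_s\in\cF$,
\begin{equation}\label{eq-TT}
\Big\|\int ds\;\cU(t,s)f_s\otimes\xi_s\Big\|^2\leq C\int ds\,\|f_s\|_X^2\|\xi_s\|^2 .
\end{equation}
For all multi-indices $\nu,\nu'$ and all $q$ with $\|q\|_{L^1\cap L^\infty}\leq1$,
\begin{equation}\label{eq-dec}
\|q\,\partial^\nu\phi_t\|_X\leq C_\nu\la t\ra^{-3/2},\qquad|(\partial^{\nu'}\phi_t,q\,\partial^\nu\phi_t)|\leq C_{\nu,\nu'}\la t\ra^{-3}.
\end{equation}
Moreover, $m(t)=m+O(\la t\ra^{-2})$, and $U_0(0,t)\phi_t$ converges in $H^1$ to some $\phi_+$ with $\|\phi_+\|_2=1$.
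\end{lemma}

\begin{proof}
We have
\[
\|U_0(t,s)\|_{X\to X'}\leq C\la t-s\ra^{-3/2},\qquad\|qf\|_X\leq C\|q\|_{L^1\cap L^\infty}\|f\|_{X'} .
\]
Also, $\|Q_t\|_{L^1\cap L^\infty}\leq\kappa$ and $\la\cdot\ra^{-3/2}*\la\cdot\ra^{-3/2}\leq C\la\cdot\ra^{-3/2}$. For small $\kappa$, the Dyson series therefore gives $\|\cU(t,s)\|_{X\to X'}\leq C\la t-s\ra^{-3/2}$. Expanding the square and using Young's inequality proves \eqref{eq-TT}. By duality, $\|\cU(\cdot,s)f\|_{L^2_tX'}\leq C\|f\|_2$.

All spatial derivatives of $Q_t$ are bounded in $L^1\cap L^\infty$, uniformly in $t$, and
\[
\partial^\nu\cU(t,s)f=\cU(t,s)\partial^\nu f-i\int_s^tdr\;\cU(t,r)[\partial^\nu,Q_r]\,\cU(r,s)f .
\]
By induction on $|\nu|$, the left side is bounded in $L^\infty_tL^2_x\cap L^2_tX'$ by $C\|f\|_{H^{|\nu|}}$. The same induction gives $\|\partial^\nu\phi_t\|_{X'}\leq C\la t\ra^{-3/2}$, and hence \eqref{eq-dec}. Finally, $\dot m_{jln}=i(\phi_t,[Q_t,p_jp_lp_n]\phi_t)=O(\la t\ra^{-3})$, and $\|Q_t\phi_t\|_{H^1}$ is integrable in time.
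\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-long}]
Let $\cV_t:=\cV(t,0)$, $\cL:=\eps H_3+\eps^2H_4$, and $\sigma:=\eps t^\gamma$, with $t\geq1$. Let $e\in\cF_{\leq3}$ have Schwartz components. We show in Lemma \ref{lm-H34} that $\cV_se\in\cD_2$ and
\[
\|H_3\cV_se\|\leq C_e\la s\ra^{\gamma-1},\qquad\|H_4\cV_se\|\leq C_e\la s\ra^{2\gamma-1}.
\]
Consequently,
\begin{equation}\label{eq-intL}
\int_0^tds\,\|\cL\cV_se\|\leq C_e(\sigma+\sigma^2).
\end{equation}
For $e=\vac$, the left side dominates $\delta_N(t)$. Since also $\delta_N(t)\leq2$, the upper bound follows.

For the lower bound, we take $e\in\cF_1\oplus\cF_3$. By parity, $\la\cV_te,\chi_t\ra=0$ and $\la H_4\cV_se,\chi_s\ra=0$. Differentiating $\la\cV_se,\psi_s\ra$ thus gives
\[
\la\cV_te,\psi_t-\chi_t\ra=-i\eps\int_0^tds\,\la\cV_se,H_3\chi_s\ra-i\int_0^tds\,\la\cL\cV_se,\psi_s-\chi_s\ra .
\]
By Lemma \ref{lm-H34}, $e$ can be chosen so that the first integral has modulus at least $ct^\gamma$ for $t\geq t_0$. With \eqref{eq-intL}, we get
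\[
c\,\sigma\leq C(1+\sigma+\sigma^2)\,\delta_N(t).
\]
This is the desired bound for $t_0\leq t\leq N^{1/(2\gamma)}$. It extends to larger $t$ because $\delta_N$ is nondecreasing. For $1\leq t\leq t_0$, it follows from Theorem \ref{thm-lower} and $\omega_N\geq\eps$.
\end{proof}

\begin{remark}
Both exponents occur for nonzero potentials. If $k=0$ and $w,\phi_0$ are even, then $\phi_t$ is even, and $\gamma=2$. If $m(0)\neq0$, replace $(v,w)$ by $(\mu v,\mu w)$. The proof of Lemma \ref{lm-disp} gives $|m-m(0)|\leq C|\mu|$, so $\gamma=3$ for small $\mu$.
\end{remark}

\section{Proof of the estimates on the quadratic flows}\label{sec-quad}

\subsection{Existence and number bounds}
The following lemma is standard; compare \cite{GV,LNS}.

\begin{lemma}\label{lm-V}
Let $A_t$ be as in \eqref{eq-mf}. Let $B_t$ be any family as in \eqref{eq-B} which is continuous and bounded for the norm $[\,\cdot\,]$. Then $d\Gamma(A_t)+B_t$ generates a unitary flow $\cV(t,s)$ which commutes with $(-1)^{\Nb}$ and satisfies
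\begin{equation}\label{eq-Nb}
\|(\Nb+1)^j\cV(t,s)\xi\|\leq e^{C_j|t-s|}\|(\Nb+1)^j\xi\| .
\end{equation}
Moreover, $\cV(t,s)^*\Phi(f)\cV(t,s)=\Phi(f')$, where $f\mapsto f'$ is a bounded and invertible real-linear map on $L^2$.
\end{lemma}

\begin{proof}
In the interaction picture of $\Gamma(U(t,0))$, the generator $B^I_t$ satisfies $[B_t^I]=[B_t]$. Its compression to $\cF_{\leq n}$ is bounded and strongly continuous, so it has a unitary flow. Since $B_t^I$ changes $\Nb$ by $0$ or $\pm2$, \eqref{eq-B} gives
\[
\pm i[B_t^I,(\Nb+1)^{2j}]\leq C_j(\Nb+1)^{2j}.
\]
The same holds for the compressions, so their flows satisfy \eqref{eq-Nb} uniformly in $n$. By Duhamel's formula, these flows converge on $\cD_0$, which defines $\cV$.

Finally, $i[B^I_t,\Phi(f)]=\Phi(\Xi_tf)$ with a bounded real-linear map $\Xi_t$. If $\dot f_t=-\Xi_tf_t$, then the conjugate of $\Phi(f_t)$ by the flow of $B^I$ is constant in $t$. This proves the last claim.
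\end{proof}

\subsection{Estimates on the regularized flow}
The pair kernel in $B^v$ need not have a spatial derivative in $L^2$. As in \cite{LNS}, we differentiate the generator in time instead.

\begin{lemma}\label{lm-hat}
The bounds \eqref{eq-hat} hold.
\end{lemma}

\begin{proof}
Let $\widehat\cV$ be the flow of $\widehat H_2$. The first bound follows from \eqref{eq-Nb} and $\hchi_t-\vac=-i\int_0^tds\,\widehat\cV(t,s)\widehat B_s\vac$.

We prove the third bound next. By \eqref{eq-Bv} and \eqref{eq-reg},
\begin{equation}\label{eq-dB}
\big[\partial_tB^v[\tphi_t]\big]\lesssim\widetilde\beta\Lambda,\qquad[\partial_t\widehat B_t]\lesssim\widetilde\beta\Lambda/\eps .
\end{equation}
For large $C$, we have $(\widetilde A_t+C)^r\geq c(1+p^2)^r$ for $r=1,2$. Expanding the squares gives $d\Gamma(\widetilde A_t+C)^2\geq c\Kb^2$. Therefore
\begin{equation}\label{eq-graph}
\|(\Nb+1)^j\Kb\xi\|\leq C\|(\Nb+1)^j\widehat H_2\xi\|+C\|(\Nb+1)^{j+1}\xi\| .
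\end{equation}
We first replace $\widehat H_2$ by its compression to $\cF_{\leq n}$, for which \eqref{eq-graph} remains valid on $\cF_{\leq n}$. Kato's theorem then applies, and
\[
\widehat H_2(t)\hchi_t=\widehat\cV(t,0)\widehat B_0\vac+\int_0^tds\;\widehat\cV(t,s)\big(\partial_s\widehat B_s-\partial_s\widetilde u_s\cdot\Pb\big)\hchi_s .
\]
Let $y(t):=\|(\Nb+1)^j\Kb\hchi_t\|$. Since $|\Pb|\leq\Kb$, we obtain from \eqref{eq-Nb}, \eqref{eq-dB} and \eqref{eq-graph} that
\[
y(t)\leq Ce^{Ct}\Lambda/\eps+C\int_0^tds\;e^{C(t-s)}\widetilde\beta(s)y(s).
\]
Gronwall's inequality and \eqref{eq-beta} give $y\lesssim\Lambda/\eps$, uniformly in $n$. Letting $n\to\infty$ proves the third bound. In particular, $\hchi$ is locally bounded in $\cD_2$ and locally Lipschitz in $\cD_0$, and it solves its equation strongly for almost every $t$.

For the second bound, write $\la\,\cdot\,\ra$ for the expectation in $\hchi_t$. Let $H':=d\Gamma(\widetilde A_t)+B^v[\tphi_t]$, so that $\la H'\ra=0$ at $t=0$. By the first bound in \eqref{eq-hat}, $\la\Kb\ra\leq4\la H'\ra+Ce^{Ct}t$. Moreover,
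\[
\partial_t\la H'\ra=\la\partial_tH'\ra+\tfrac i2\la[\Phi(g_t)^2,H']\ra .
\]
The first term is at most $C\widetilde\beta\la\Kb\ra+Ce^{Ct}\widetilde\beta\Lambda$. The commutator with $B^v$ contributes $\lesssim1$. Since $i[\Phi(g),d\Gamma(\widetilde A)]=-\Phi(i\widetilde Ag)$, the other commutator contributes, for each component $g$ of $g_t$, at most
\begin{align*}
|\la\Phi(g)\hchi_t,\Phi(i\widetilde Ag)\hchi_t\ra|&\leq2\|\Phi(g)\hchi_t\|\,\|a(\widetilde Ag)\hchi_t\|+|(g,\widetilde Ag)|\\
&\lesssim\Lambda\la\Kb\ra^{1/2}+\Lambda^2 .
\end{align*}
Here we used $\|a(f)\xi\|\leq\|f\|_{H^{-1}}\|\Kb^{1/2}\xi\|$. As $\int_0^t\widetilde\beta\lesssim t^{1/2}$, Gronwall's inequality yields $\la\Kb\ra\lesssim t^{1/2}\Lambda^2$.

It remains to insert the powers of $\Nb$. By Lemma \ref{lm-V}, $a(f)\hchi_t\in\widehat\cV(t,0)\cF_1$. So \eqref{eq-Nb} gives $\|(\Nb+2)^ja(f)\hchi_t\|\lesssim\|a(f)\hchi_t\|$, uniformly in $f$. We take $f=\la p\ra e_i$ for an orthonormal basis $(e_i)\subset H^1$ of $L^2$, and sum the squares over $i$.
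\end{proof}

\subsection{Estimates in the dispersive regime}
We now work under the assumptions of Theorem \ref{thm-long}. We have $[\cH_N(k),\Nb]=0$ and $i[\cH_N(k),\Pb]=d\Gamma(\nabla w)$. Conjugating these identities with $\cW_t$ and comparing powers of $\eps$ in \eqref{eq-exp}, we obtain
\begin{gather}
\Phi(p\dot\phi_t)+i[H_2,\Phi(p\phi_t)]=\Phi(\phi_t\nabla w),\label{eq-idP}\\
\Phi(\dot\phi_t)+i[H_2,\Phi(\phi_t)]=0,\qquad[H_2,\Nb]+[H_3,\Phi(\phi_t)]=0.\label{eq-idN}
\end{gather}

Fix an initial time $\tau\geq0$. Let $\ba_t(x)$ and $\bPhi_t(f)$ be the images of $a_x$ and $\Phi(f)$ under $O\mapsto\cV(t,\tau)^*O\,\cV(t,\tau)$. We define
\[
\bZ_t:=\bPhi_t(p\phi_t),\qquad\bY_t:=\int_\tau^tds\;\bZ_s,\qquad\bb_t(x):=\ba_t(x)-\nabla\phi_t(x)\cdot\bY_t,
\]
and $\bb_t(f):=\int dx\,\overline{f(x)}\,\bb_t(x)$. Up to signs, $\bZ$ and $\bY$ are the fluctuations of the velocity and the position of the tracer particle. The point is that the linear growth of $\ba_t$ is carried by $\bY_t$ alone.

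All these operators are linear in $a,a^+$, so they change the particle number by $\pm1$. We write $|O|$ for the norm of $O$ as a map from $\cF_{\leq8}$ into $\cF$. For $\ba_t$ and $\bb_t$, the target space is $L^2(\R^3;\cF)$.

\begin{lemma}\label{lm-heis}
Uniformly in $t\geq\tau\geq0$ and $\|q\|_{L^1\cap L^\infty}\leq1$,
\[
|\bZ_t|\leq C,\qquad|\bb_t|\leq C\la t\ra^{1/4},\qquad|\bPhi_t(q\phi_t)|\leq C\la t\ra^{-5/4},\qquad|\bb_t(\partial^\nu\phi_t)|\leq C_\nu .
\]
For $\tau=0$, the components of $\bZ_t$ converge in $|\cdot|$, as $t\to\infty$, to operators $\Phi(z_j)$ with $z_1,z_2,z_3\in L^2$ linearly independent over $\C$.
\end{lemma}

\begin{proof}
The Heisenberg equation for $\ba_t$ is
\[
i\partial_t\ba_t=h_t\ba_t+p\phi_t\cdot\bZ_t+\phi_t(x)\bPhi_t(v_x\phi_t).
\]
Since $(i\partial_t-h_t)\nabla\phi_t=\phi_t\nabla Q_t$, this and \eqref{eq-idP} give, in integrated form,
\begin{equation}\label{eq-bZ}
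(i\partial_t-h_t)\bb_t=-\phi_t\nabla Q_t\cdot\bY_t+\phi_t(x)\bPhi_t(v_x\phi_t),\qquad\partial_t\bZ_t=\bPhi_t(\phi_t\nabla w).
\end{equation}
Let $z(t):=1+\sup_{\tau\leq s\leq t}|\bZ_s|$, so that $|\bY_t|\leq tz(t)$. From $\|\Phi(f)\xi\|\leq\|f\|_2\|\xi\|+2\|a(f)\xi\|$ and \eqref{eq-dec}, we get
\begin{equation}\label{eq-loc}
|\bPhi_t(q\phi_t)|\leq C\la t\ra^{-3/2}(1+|\bb_t|)+C\la t\ra^{-2}z(t).
\end{equation}
In Duhamel's formula for $\bb_t$, we estimate the first source term by \eqref{eq-TT} and the second by \eqref{eq-loc}. This yields
\[
|\bb_t|\leq Cz(t)\sqrt{\log(2+t)}+C\int_\tau^tds\,\la s\ra^{-3/2}|\bb_s| ,
\]
and hence $|\bb_t|\leq C\la t\ra^{1/4}z(t)$. By \eqref{eq-loc}, it follows that $|\partial_t\bZ_t|\leq C\la t\ra^{-5/4}z(t)$. So $z$ is bounded, which proves the first three estimates. For the fourth, \eqref{eq-bZ}, \eqref{eq-dec} and $(i\partial_t-h_t)\partial^\nu\phi_t=[\partial^\nu,Q_t]\phi_t$ give
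\[
|\partial_t(\bb_t(\partial^\nu\phi_t))|\leq C\la t\ra^{-3/2}|\bb_t|+C\la t\ra^{-3}|\bY_t|+C\la t\ra^{-5/4}\leq C\la t\ra^{-5/4}.
\]

We have also shown that $\bZ_t$ has a limit $\bZ^{(\tau)}_\infty$, with
\begin{equation}\label{eq-Zinf}
|\bZ_\infty^{(\tau)}-\Phi(p\phi_\tau)|\leq C\la\tau\ra^{-1/4}.
\end{equation}
Since $|\Phi(f)|$ is comparable to $\|f\|_2$, Lemma \ref{lm-V} shows that the components of $\bZ^{(0)}_\infty$ have the form $\Phi(z_j)$, and that $\bZ^{(0)}_\infty=\cV_\tau^*\bZ_\infty^{(\tau)}\cV_\tau$.

Suppose that $\sum_jy_jz_j=0$ for some $y\in\R^3$. Then $y\cdot\bZ_\infty^{(\tau)}=0$ for all $\tau$. By \eqref{eq-Zinf},
\[
\|y\cdot p\phi_+\|_2=\lim_{\tau\to\infty}\|y\cdot p\phi_\tau\|_2=0,
\]
which forces $y=0$. Finally, the components of $\bZ_t$ commute, so the Gram matrix of the $z_j$ is real. Independence over $\R$ therefore implies independence over $\C$.
\end{proof}

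\begin{lemma}\label{lm-H34}
Let $e\in\cF_{\leq3}$ have Schwartz components. Then $\cV_te\in\cD_2$, and
\[
\|H_3(t)\cV_te\|\leq C_e\la t\ra^{\gamma-1},\qquad\|H_4\cV_te\|\leq C_e\la t\ra^{2\gamma-1}.
\]
There is such a vector $e\in\cF_1\oplus\cF_3$ for which
\[
\Big|\int_0^tds\,\la\cV_se,H_3(s)\chi_s\ra\Big|\geq ct^\gamma
\]
with some $c>0$ and all large $t$.
\end{lemma}

\begin{proof}
We take $\tau=0$ and drop the time index. Let $\bP:=\cV_t^*\Pb\cV_t$ and $\bK:=\cV_t^*\Kb\cV_t$. Lemma \ref{lm-heis} gives $|\bY|+|\ba|\leq C\la t\ra$. Adjoints are estimated by duality, which is legitimate because all vectors below lie in $\cF_{\leq7}$.

The source in \eqref{eq-bZ}, applied to $e$, is $O(\la t\ra^{-1/2})$ in $H^2(\R^3;\cF)$. Since $\cU$ is bounded on $H^2$,
\begin{equation}\label{eq-bH2}
\|\bb e\|_{H^2}\leq C\la t\ra^{1/2},\qquad\|\bK e\|\leq|\ba|\,\|\ba e\|_{H^2}\leq C\la t\ra^2 .
\end{equation}
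As $\bK e\in\cF_{\leq5}$, this and \eqref{eq-Nb} show that $\cV_te\in\cD_2$.

Substituting $\ba=\bb+\nabla\phi\cdot\bY$, we find $\bP_j=\bP_j'+\int dx\,\bb^*p_j\bb$, where
\[
\bP_j':=\sum_{l,n}m_{jln}(t)\bY_l\bY_n+\sum_l\big(\bY_l\,\bb(p_j\partial_l\phi)+\bb(p_j\partial_l\phi)^*\bY_l\big).
\]
By Lemmas \ref{lm-disp} and \ref{lm-heis}, for $\xi\in\cF_{\leq5}$,
\begin{equation}\label{eq-Pj}
\Big\|\bP_j\xi-\sum_{l,n}m_{jln}\bY_l\bY_n\xi\Big\|\leq C\la t\ra\|\xi\|+C\la t\ra^{1/4}\|p_j\bb\xi\| .
\end{equation}
With \eqref{eq-bH2}, this gives $\|\bP_je\|\leq C\la t\ra^{\gamma-1}$.

\emph{The cubic term.} Applied to $\cV_te$, the second term of $H_3$ in \eqref{eq-H34} is $O(\la t\ra)$. The third is at most $C|\ba|^2\sup_x|\bPhi(v_x\phi)|\leq C\la t\ra^{3/4}$. Hence
\begin{equation}\label{eq-H3as}
\cV_t^*H_3\cV_te=\sum_{j,l,n}m_{jln}\bZ_j\bY_l\bY_ne+O(\la t\ra),
\end{equation}
which proves the bound on $H_3$.

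\emph{The quartic terms.} Let $y:=\|\bP_j^2e\|$, which is finite because $\cV_te\in\cD_2$. Let $\xi:=\bP_je$. Since $\bP_j$ and $\bK$ commute,
\[
\|p_j\ba\xi\|^2\leq\la\xi,\bK\xi\ra=\la\bP_j^2e,\bK e\ra\leq C\la t\ra^2y .
\]
Thus $\|p_j\bb\xi\|\leq C\la t\ra y^{1/2}+C\la t\ra^\gamma$, and \eqref{eq-Pj} gives
\[
y\leq C\la t\ra^{2\gamma-2}+C\la t\ra^{5/4}y^{1/2}+C\la t\ra^{\gamma+1/4}.
\]
As $\gamma\geq2$, it follows that $y\leq C\la t\ra^{2\gamma-1}$.

For $W_2$, we write
\[
\ba(x')\ba(x)=\bb(x')\bb(x)+(\nabla\phi(x')\cdot\bY)\,\bb(x)+\ba(x')\,(\nabla\phi(x)\cdot\bY).
\]
Since $\sup_x\|v_x\nabla\phi\|_2\leq C\la t\ra^{-3/2}$, the norm of $v(x-x')\ba(x')\ba(x)e$ in $L^2(\R^6;\cF)$ is at most $C\la t\ra^{1/2}$. Therefore
\[
\|W_2\cV_te\|\leq C|\ba|^2\la t\ra^{1/2}\leq C\la t\ra^{5/2}\leq C\la t\ra^{2\gamma-1}.
\]

\emph{The lower bound for $\gamma=3$.} By Lemma \ref{lm-heis}, both $\bZ_j$ and $\bY_j/t$ converge to $\Phi(z_j)$. By \eqref{eq-H3as}, the three-particle component of $t^{-2}\cV_t^*H_3\chi_t$ then converges to
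\[
\sqrt6\,\sum_{j,l,n}m_{jln}\,z_j\otimes z_l\otimes z_n .
\]
This vector is nonzero, because $m\neq0$ and the $z_j$ are linearly independent. Any Schwartz vector $e\in\cF_3$ which is not orthogonal to it has the required property.

\emph{The lower bound for $\gamma=2$.} We take $e:=a^+(\phi_0)\vac$. By \eqref{eq-idN}, we have $\cV_te=\Phi(\phi_t)\chi_t$ and
\[
\partial_t\la\chi_t,\Nb\chi_t\ra=-2\Im\la\cV_te,H_3\chi_t\ra .
\]
So the integral in the statement has modulus at least $\frac12\la\chi_t,\Nb\chi_t\ra=\frac12\|\ba_t\vac\|^2$. By Lemmas \ref{lm-disp} and \ref{lm-heis},
\[
\lim_{t\to\infty}\frac{\|\ba_t\vac\|}t=\Big\|\sum_{j=1}^3\partial_j\phi_+\otimes z_j\Big\|>0 .
\]
This completes the proof.
\end{proof}

\end{document}
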